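\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Abhyankar-Jung Theorem by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the following theorem of Luengo,
Parusi\'nski and Rond. If the discriminant of
$Z^d+a_2Z^{d-2}+\cdots+a_d\in\K[[X_1,\ldots,X_n]][Z]$, with $\K$ of
characteristic zero, is a monomial times a unit, then one of the series
$a_i^{d!/i}$ is a monomial times a unit and divides all the others.

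We prove the Abhyankar-Jung Theorem on the way. After a substitution of powers,
all the partial derivatives of a root are integral over $\K[[X_1,\ldots,X_n]]$.
The root therefore has a Taylor series at the origin, and this series is again
a root.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ of characteristic zero and variables $X=(X_1,\ldots,X_n)$.
A monic polynomial
\begin{equation}\label{polynomial}
P(Z)=Z^d+a_1(X)Z^{d-1}+\cdots+a_d(X)\in\K[[X]][Z]
\end{equation}
is \emph{quasi-ordinary} when its discriminant $\Delta_P$ is the product of a
monomial and a unit of $\K[[X]]$. Our aim is a simple proof of the main theorem
of \cite{PR}.

\begin{theorem}[\cite{PR}, Theorem 1.1]\label{main}
Suppose that $P$ is quasi-ordinary, $d\ge2$ and $a_1=0$. Then the ideal
$(a_i^{d!/i})_{i=2,\ldots,d}$ of $\K[[X]]$ is generated by a monomial, and also
by one of the series $a_i^{d!/i}$.
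\end{theorem}

For a Weierstrass polynomial, the conclusion says that $P$ is
$\nu$-quasi-ordinary in Hironaka's terminology. We first prove the following
theorem, from which Theorem \ref{main} follows in a few lines.

\begin{theorem}[Abhyankar-Jung Theorem]\label{AJ}
Suppose that $\K$ is algebraically closed and that
$\Delta_P=X_1^{\alpha_1}\cdots X_r^{\alpha_r}U(X)$, with $r\le n$ and
$U(0)\ne0$. Put $q=d!$. Then $P$ splits in
$\K[[X_1^{1/q},\ldots,X_r^{1/q},X_{r+1},\ldots,X_n]]$.
\end{theorem}

Theorem \ref{AJ} is due to Jung \cite{J} for convergent complex series in two
variables, and to Abhyankar \cite{Ab} in general. The algebraic proofs
\cite{Ab}, \cite{KV} go through the ramification theory of local rings. In its
modern form this route combines Abhyankar's Lemma with the purity of the branch
locus, see \cite{SGA}, Expos\'e XIII, \S5. Luengo \cite{L} stated Theorem
\ref{main} in order to obtain a more elementary proof, but a gap in his argument
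was pointed out in \cite{KV}. Parusi\'nski and Rond \cite{PR} then gave two
proofs of Theorem \ref{main}. Both start from the complex analytic case of
Theorem \ref{AJ}, which is obtained from covering spaces and Riemann's extension
theorem, and both use the Lefschetz principle. They pass to formal series by a
study of the faces of the Newton polyhedron, or by Artin approximation. The
later short proof of Theorem \ref{AJ} by Belotto da Silva, Curmi and Rond
(\cite{BCR}, \S7) is also a reduction to the complex analytic case.

The proof given here needs no analysis or topology, no approximation theorem and
no purity theorem. Its only tools are the Newton-Puiseux Theorem in one variable
and two extension lemmas from a first course in algebra. The main point is that
every derivative of a root of $P$ is a polynomial in that root, with
coefficients whose poles lie on the coordinate hyperplanes. So the integrality
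of these derivatives can be checked one variable at a time.

Two ideas are borrowed. Removing the ramification along each hyperplane by a
substitution of powers is the idea of Abhyankar's Lemma. Showing that derivatives
stay integral, and then forming Taylor series, goes back to Zariski's proof of
purity \cite{Z}, see also \cite{AK}. Our contribution is to carry out both
directly on the roots of $P$. No normalisation or ramification theory is then
needed, and the whole argument takes about a page.

The three tools are stated in Section \ref{prelim}. Theorem \ref{AJ} is proven
in Section \ref{proofAJ} and Theorem \ref{main} in Section \ref{proofmain}.
Section \ref{applications}, on which these proofs do not depend, recovers the
Henselian and the formal toric versions of Theorem \ref{AJ}.

\medskip
\noindent\textbf{Notation.}
We put $\N=\{0,1,2,\ldots\}$, $A=\K[[X]]$ and $\partial_j=\partial/\partial X_j$.
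For $\mu\in\N^n$ we write
$\partial^\mu=\partial_1^{\mu_1}\cdots\partial_n^{\mu_n}$,
$\mu!=\mu_1!\cdots\mu_n!$ and $|\mu|=\mu_1+\cdots+\mu_n$. If $G$ is a polynomial
in $Z$, then $G'$ is its derivative in $Z$, and $\partial_jG$ is obtained by
applying $\partial_j$ to its coefficients. A monic polynomial \emph{splits} in a
ring if it is a product of factors $Z-z_i$ with $z_i$ in that ring.

\section{Preliminary results}\label{prelim}

\begin{prop}[Newton-Puiseux Theorem]\label{puiseux}
Let $E$ be an algebraically closed field of characteristic zero. Every monic
polynomial of degree $d$ in $E[[t]][Z]$ splits in $E[[t^{1/d!}]]$.
\end{prop}

The usual statement (\cite{S}, Chapter IV, \S2, Proposition 8) puts each root in
some $E((t^{1/N}))$. This is a cyclic extension of $E((t))$, whose intermediate
fields are the $E((t^{1/e}))$ with $e\mid N$. The root generates one of them,
with $e\le d$, and it has no pole because the polynomial is monic.

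\begin{lemma}[\cite{La}, Chapter VIII, \S5]\label{derivations}
A derivation of a field of characteristic zero extends uniquely to any algebraic
extension of that field.
\end{lemma}

Uniqueness, applied to the commutator, shows that commuting derivations have
commuting extensions.

\begin{lemma}[\cite{La}, Chapter VII, Proposition 3.1]\label{lyingover}
If a ring $B$ is integral over a subring $A$, then every homomorphism from $A$
to an algebraically closed field extends to $B$.
\end{lemma}

\section{Proof of the Abhyankar-Jung Theorem}\label{proofAJ}

Let $\Omega$ be an algebraic closure of the fraction field of $A$. For
$1\le k\le r$, let $E_k$ be an algebraic closure of the fraction field of
$\K[[X_j: j\ne k]]$. Expansion in powers of $X_k$ gives $A\subset E_k[[X_k]]$.
The letter $L$ will stand for any one of the fields
$$
\Omega,\quad E_1((X_1)),\quad\ldots,\quad E_r((X_r)).
$$
Each of them contains the ring $R=A[1/(X_1\cdots X_r)]$.

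The derivations $\partial_1,\ldots,\partial_n$ of $R$ extend to each $L$. For
$\Omega$ this is Lemma \ref{derivations}. On $E_k((X_k))$ we let $\partial_k$ be
the usual derivative in $X_k$. For $j\ne k$ we extend $\partial_j$ to $E_k$ by
Lemma \ref{derivations} and let it act on the coefficients of a series. Clearly
\begin{equation}\label{stable}
\partial_j\big(E_k[[X_k]]\big)\subset E_k[[X_k]]\qquad\text{for }j=1,\ldots,n.
\end{equation}

\medskip
\textbf{Step 1.} (Substitution of powers)
Replace $X_1,\ldots,X_r$ by $X_1^q,\ldots,X_r^q$ in $P$, and call the result $P$
again. We have to show that it splits in $A$. Its discriminant is still a unit
of $R$. Moreover, for each $k\le r$, it splits in $E_k[[X_k]]$, by Proposition
\ref{puiseux} with $t=X_k^q$. In particular $P$ splits in each $L$.

\medskip
\textbf{Step 2.} (Implicit differentiation)
\emph{For every $\mu\in\N^n$ there is $G_\mu\in R[Z]$ such that
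$\partial^\mu z=G_\mu(z)$ for every $L$ and every root $z\in L$ of $P$.}

The discriminant belongs to the ideal $(P,P')$ of $R[Z]$ and is a unit of $R$.
So there is $W\in R[Z]$ with $WP'\equiv1 \pmod P$. Differentiating $P(z)=0$ and
multiplying by $W(z)$, we get $\partial_jz=-(W\partial_jP)(z)$. Hence, for every
$G\in R[Z]$,
$$
\partial_j\big(G(z)\big)=\big(\partial_jG-G'\,W\,\partial_jP\big)(z).
$$
The polynomial on the right lies in $R[Z]$ and depends neither on $L$ nor on
$z$. The claim follows by induction on $|\mu|$, starting from $G_0=Z$.

\medskip
\textbf{Step 3.} (Integrality)
\emph{If $z\in\Omega$ is a root of $P$, then every $\partial^\mu z$ is integral
over $A$.}

Let $z_1,\ldots,z_d$ be the roots of $P$ in $L$, and put
$$
\chi_\mu(T)=\prod_{i=1}^d(T-\partial^\mu z_i)=\prod_{i=1}^d\big(T-G_\mu(z_i)\big).
$$
By the theorem on symmetric polynomials, the coefficients of $\chi_\mu$ are
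universal polynomials in those of $P$ and $G_\mu$. Thus they belong to $R$ and
do not depend on $L$.

Take $L=E_k((X_k))$. By Step 1 and \eqref{stable}, all the $\partial^\mu z_i$
lie in $E_k[[X_k]]$. So no negative power of $X_k$ occurs in the coefficients of
$\chi_\mu$. This holds for every $k\le r$, and therefore $\chi_\mu\in A[T]$.
Now take $L=\Omega$. Then $\partial^\mu z$ is a root of the monic polynomial
$\chi_\mu\in A[T]$, as claimed.

\medskip
\textbf{Step 4.} (Taylor's formula)
Let $z_1,\ldots,z_d$ be the roots of $P$ in $\Omega$, and let $B\subset\Omega$
be the $A$-algebra generated by all the $\partial^\mu z_i$. It is stable under
the commuting derivations $\partial_j$, and it is integral over $A$ by Step 3.
By Lemma \ref{lyingover}, the evaluation $f\mapsto f(0)$ on $A$ extends to a
homomorphism $\varepsilon:B\to\K$. Define
$$
\tau:B\longrightarrow A,\qquad
\tau(b)=\sum_{\mu\in\N^n}\frac{\varepsilon(\partial^\mu b)}{\mu!}\,X^\mu .
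$$
By Leibniz's rule $\tau$ is a ring homomorphism, and by Taylor's formula it is
the identity on $A$. Applying it to the coefficients of $P=\prod_i(Z-z_i)$ gives
$$
P=\prod_{i=1}^d\big(Z-\tau(z_i)\big),\qquad \tau(z_i)\in A.
$$
Theorem \ref{AJ} is proven. \qed

\begin{rmk}
The assumption on $\Delta_P$ is used only to find $W$ in Step 2. For instance,
$Z^2-X_1-X_2$ splits in $E_1[[X_1]]$ and in $E_2[[X_2]]$. But its roots satisfy
$\partial_1z=z/(2X_1+2X_2)$, which has a pole along $X_1+X_2=0$ and is not
integral over $A$.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The passage from the roots to the coefficients is classical, see \cite{PR},
Proposition 4.1 and the references given there. We shorten it by starting from a
difference of roots of least order.

\begin{lemma}\label{differences}
Let $z_1,\ldots,z_d\in\K[[X]]$, $d\ge2$, have sum zero. Suppose that $z_i-z_j$
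is a monomial times a unit whenever $i\ne j$. Then there are $\beta\in\N^n$ and
$y_1,\ldots,y_d\in\K[[X]]$ such that $z_i=X^\beta y_i$ for all $i$, and the
values $y_i(0)$ are not all equal.
\end{lemma}

\begin{proof}
Among the monomials attached to the differences choose one, $X^\beta$, with
$|\beta|$ minimal. We may assume that it is the one attached to $z_1-z_2$. For
$i\ge3$ we have
$$
z_1-z_2=(z_1-z_i)+(z_i-z_2),
$$
so $X^\beta$ occurs with a nonzero coefficient in one of the two summands. That
summand is $X^\delta$ times a unit, for some $\delta$. Then $X^\delta$ divides
$X^\beta$, and $\delta=\beta$ by minimality. Thus $X^\beta$ divides one summand
and the sum, hence both summands.

It follows that all the $z_i$ are congruent modulo $X^\beta$. Their sum is zero
and $d$ is invertible, so they are all divisible by $X^\beta$. Put
$y_i=z_i/X^\beta$. Then $y_1-y_2$ is a unit, that is, $y_1(0)\ne y_2(0)$.
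\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline\K$ be an algebraic closure of $\K$. By Theorem \ref{AJ},
$P=\prod_i(Z-z_i)$ with $z_i\in\overline\K[[X_1^{1/q},\ldots,X_n^{1/q}]]$. For
$i\ne j$, the difference $z_i-z_j$ divides $\Delta_P$. Since the $X_k^{1/q}$ are
prime in this ring, $z_i-z_j$ is a monomial times a unit. Also
$\sum_i z_i=-a_1=0$. Lemma \ref{differences}, in the variables $X_k^{1/q}$,
gives $z_i=X^\beta y_i$ with $\beta\in\frac1q\N^n$. Hence
\begin{equation}\label{coefficients}
a_i=X^{i\beta}b_i,\qquad\text{where }\
\prod_{i=1}^d(Z-y_i)=Z^d+b_2Z^{d-2}+\cdots+b_d .
\end{equation}
The $y_i(0)$ are not all zero, so $b_m(0)\ne0$ for some $m\in\{2,\ldots,d\}$.
Then $X^{m\beta}$ occurs in $a_m\in A$, so $m\beta\in\N^n$ and
$d!\,\beta\in\N^n$. In the equality
$$
a_i^{d!/i}=X^{d!\,\beta}\,b_i^{d!/i}
$$
the left side has integer exponents and coefficients in $\K$. So the same is
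true of $b_i^{d!/i}$, that is, $b_i^{d!/i}\in A$. For $i=m$ it is a unit of $A$.
Therefore
$$
(a_i^{d!/i})_{i=2,\ldots,d}=(X^{d!\,\beta})=(a_m^{d!/m})
$$
as ideals of $A$.
\end{proof}

\section{Applications}\label{applications}

In this section $\K$ is algebraically closed. Both statements below appear in
\cite{PR}.

\subsection{Henselian subrings}
Let $H$ be a Henselian local ring with $\K[X]\subset H\subset\K[[X]]$ and with
maximal ideal $\{f\in H: f(0)=0\}$. Assume that $H$ is stable under
substitutions of powers, and that $H\cap X_k\K[[X]]=X_kH$ for all $k$. This
covers algebraic series, convergent series and the usual rings of quasi-analytic
germs.

\begin{corollary}
If, in Theorem \ref{AJ}, $P$ has coefficients in $H$, then the polynomial
$P(X_1^q,\ldots,X_r^q,X_{r+1},\ldots,X_n,Z)$ splits in $H$.
\end{corollary}

\begin{proof}
We follow the factorisation procedure of \cite{PR}, \S5. By Theorem \ref{AJ} it
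is enough to show that a quasi-ordinary $P\in H[Z]$ which splits in $\K[[X]]$
also splits in $H$. We use induction on $d$, the case $d=1$ being clear. After a
translation of $Z$ we have $a_1=0$. Lemma \ref{differences} then gives
\eqref{coefficients} with $\beta\in\N^n$, so $b_i\in H$. Since the $y_i(0)$ are
not all equal, Hensel's Lemma writes $\prod_i(Z-y_i)$ as a product of two monic
polynomials in $H[Z]$ of smaller degree. These split in $\K[[X]]$, and they are
quasi-ordinary because their discriminants divide $\Delta_P$. By induction all
the $y_i$, and hence all the $z_i$, belong to $H$.
\end{proof}

\subsection{Toric case}
Let $\sigma\subset\R^n$ be a strictly convex rational polyhedral cone of
dimension $n$, with dual cone $\sigma^\vee$. Denote by $A_{\sigma,N}$ the ring
of formal series over $\K$ with exponents in $\sigma^\vee\cap\frac1N\Z^n$. In
\cite{PR} the next result is derived, by Artin approximation, from its complex
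analytic version, due to Gonz\'alez P\'erez \cite{GP}. It also follows directly
from Theorem \ref{AJ}.

\begin{corollary}
A monic polynomial $P\in A_{\sigma,1}[Z]$ whose discriminant is a monomial times
a unit splits in $A_{\sigma,N}$ for some $N\ge1$.
\end{corollary}

\begin{proof}
Suppose first that $\sigma$ is simplicial. Then $\sigma^\vee$ is spanned by a
basis $v_1,\ldots,v_n$ of $\Q^n$, which we scale so that
$\Z^n\subset\sum_j\Z v_j$. Thus $A_{\sigma,1}$ is contained in the power series
ring $\K[[X^{v_1},\ldots,X^{v_n}]]$, and Theorem \ref{AJ} applies.

In general, fix $w\in\sigma$ lying on no rational hyperplane through the origin.
Let $\rho$ be an edge of $\sigma$. Triangulating the facets that do not contain
$\rho$, and joining the pieces to $\rho$, we cover $\sigma$ by rational
simplicial cones containing $\rho$. One of them, $\sigma_\rho$, has $w$ in its
interior. By the first case there is $N$ such that $P$ splits in
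$A_{\sigma_\rho,N}$ for every $\rho$.

All these rings lie in one integral domain. It consists of the series
$\sum c_vX^v$, $v\in\frac1N\Z^n$, which for each $C\in\R$ have only finitely
many terms with $\langle v,w\rangle\le C$. So the roots of $P$ do not depend on
$\rho$, and their exponents belong to $\bigcap_\rho\sigma_\rho^\vee=\sigma^\vee$.
\end{proof}

\end{document}
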